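\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Duality of massive $p$--form theories beyond the $B\wedge F$ term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a parent Lagrangian to relate two interacting massive forms while preserving their constraints. For forms of every positive rank we construct dual pairs which are inequivalent to all Stueckelberg--like and $B\wedge F$ models, however nonlinear. For a massive vector in $d\ge4$ we find all dual pairs. The minimal Proca--Nuevo model has a two--form dual, while vector Galileons have none.
\end{abstract}
\maketitle

The duality between Stueckelberg--like and $B\wedge F$ descriptions of a massive gauge field \cite{hs} was established for every rank and spacetime dimension by Smailagic and Spallucci \cite{ss}. It has since been extended to nonlinear Lagrangians \cite{nonlin} and studied at the quantum level \cite{quant}. The nonlinear extensions rest on a Legendre transformation, so derivatives may enter only through the field strength. Massive vectors with other derivative couplings are by now well known: these are the generalized Proca \cite{gp} and Proca--Nuevo \cite{pn,half} theories. Similar couplings of a two--form were sought in \cite{ht}. To our knowledge it has not been determined whether such theories have duals, or whether the Legendre transformation is the only way to dualize.

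In this note we leave the parent Lagrangian arbitrary and ask which dual pairs exist. We reduce the question to a rank condition and construct new solutions of it in every dimension $d\ge4$. We then find all solutions for a vector in $d\ge4$, and for even ranks in odd dimension. The discussion is classical, in flat spacetime, and holds for fields and gradients in a neighbourhood of the vacuum.

Let $A$ be a $p$--form and $B$ a $q$--form, with $p+q=d-1$ and mostly plus signature. We write $\langle X\rangle$ for the coefficient of the volume element in a $d$--form, and $X\cdot Y=X_{\mu_1\dots\mu_r}Y^{\mu_1\dots\mu_r}/r!$. Total derivatives are dropped throughout. In unitary gauge the free duality follows from
\begin{equation}
L_0=\langle dA\wedge B\rangle-\frac m2\,(A\cdot A+B\cdot B),
\label{free}
\end{equation}
which describes $N=\binom{d-1}{p}$ degrees of freedom. Gauge invariance can always be restored by $A\to A+d\chi/m$, and likewise for $B$.

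By a {\it parent Lagrangian} we mean any local, Poincar\'e invariant, analytic Lagrangian $L_P$ with quadratic part (\ref{free}) which allows the following two steps.\\
i) The Euler--Lagrange expression ${\cal E}_I$ of the components $B^I$ contains only $A$, $B$ and $\partial A$. It is then solved algebraically for $B$, giving a theory $L_A(A,\partial A)$.\\
ii) The expression ${\cal E}_a$ of the components $A^a$ contains only $A$, $B$ and $\partial B$. It is solved algebraically for $A$, giving the dual theory $L_B(B,\partial B)$.\\
Except in the classification, $(A,B)$ may also stand for a list of pairs $(A_i,B_i)$ of various ranks and masses, with $N$ the total count.

These requirements fix the form of $L_P$. The linearization of any Euler--Lagrange system is self--adjoint, so
\[
\frac{\partial{\cal E}_I}{\partial(\partial_\mu A^a)}=-\frac{\partial{\cal E}_a}{\partial(\partial_\mu B^I)}\equiv M^\mu_{aI}.
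\]
The first expression does not contain $\partial B$ and the second does not contain $\partial A$. Thus $M^\mu$ depends on $A,B$ only, and
${\cal E}_I=M^\mu_{aI}\partial_\mu A^a-w_I$, ${\cal E}_a=-M^\mu_{aI}\partial_\mu B^I-w_a$, with $w=w(A,B)$. The remaining self--adjointness conditions say that $\partial_bM^\mu_{aI}$ is symmetric in $a,b$, that $\partial_JM^\mu_{aI}$ is symmetric in $I,J$, and that $w$ is the gradient of a function $W$. Therefore
\begin{equation}
L_P=\frac{\partial S^\mu}{\partial A^a}\,\partial_\mu A^a-W(A,B),\qquad
M^\mu_{aI}=\frac{\partial^2S^\mu}{\partial A^a\,\partial B^I}.
\label{parent}
\end{equation}
We require $S^\mu(A,B)$ to vanish at $A=0$ and at $B=0$. This makes it unique, hence covariant.

The known dualities correspond to $k_\mu S^\mu=\langle k\wedge A\wedge B\rangle$, that is
\begin{equation}
L_P=\langle dA\wedge B\rangle-W(A,B).
\label{leg}
\end{equation}
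We call this the {\it Legendre type}. Here $L_A$ is an arbitrary function of $A$ and $dA$ with the free quadratic part. To reach the $B\wedge F$ form, add the decoupled topological term $-\langle d(A-{\cal A})\wedge(B-{\cal B})\rangle$, as in the factorization of \cite{bg}. Both $A$ and $B$ become auxiliary. Their elimination leaves $-\langle d{\cal A}\wedge{\cal B}\rangle$ plus the Legendre transform of $W$, which is a function of $d{\cal A}$ and $d{\cal B}$. Quadratic $W$ gives the models of \cite{ss}.

A generic $S^\mu$ destroys the constraints of the free theory. As in \cite{gp,pn}, we call a theory {\it consistent} if its Hessian with respect to the velocities keeps the free rank $N$. Our first claim is that {\it $L_A$ is consistent if and only if $L_B$ is, and this happens if and only if}
\begin{equation}
{\rm rank}\,M(k)=N\quad\mbox{for all complex }k\ne0,\qquad M(k)\equiv k_\mu M^\mu .
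\label{rank}
\end{equation}
{\it Both theories then have exactly $N$ degrees of freedom.}

Differentiating ${\cal E}_I=0$ shows that the Hessian of $L_A$ is $M^0C^{-1}M^{0\,T}$, with $C_{IJ}=-\partial_J{\cal E}_I$. In the vacuum $C$ is positive on the $N$ purely spatial components of $B$ and negative on the others, and the rows of $M^0$ span the positive part. Near the vacuum the row space therefore contains a positive $N$--dimensional subspace whose orthogonal complement is negative definite. So $C^{-1}$ is nondegenerate on the row space, and the Hessian has the same rank and null vectors as $M^0$. The same argument applies to $L_B$.

If $M^0$ has rank $N$, Lorentz invariance makes the minors of order $N+1$ of $M(k)$ vanish for $k$ near $dx^0$. Being polynomials, they vanish for all $k$. The rank cannot drop below $N$ near the vacuum, by continuity and the compactness of the projective space $\mathbb P^{d-1}$ of directions $k$. This proves the equivalences.

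To count degrees of freedom we follow \cite{fj}. Put $\psi=(A,B)$ and $L_P=\Theta^\mu_i\partial_\mu\psi^i-W$, and let $\omega^\mu$ be the exterior derivative of $\Theta^\mu$ in field space. By (\ref{rank}), $\omega(k)=k_\mu\omega^\mu$ has rank $2N$. We need one remark, which follows by expanding the Schur complement: for antisymmetric matrices,
\begin{equation}
{\rm rank}\,(X_0+tX_1+o(t))\le{\rm rank}\,X_0\ \ \mbox{for small }t
\quad\Longrightarrow\quad X_1|_{\ker X_0\times\ker X_0}=0 .
\label{schur}
\end{equation}
Darboux's theorem gives coordinates $(u,\pi,z)$ in which $\Theta^0_i\dot\psi^i=\pi\cdot\dot u$, with $N$ pairs $(u,\pi)$. The equation of $z$ has no time derivatives. By (\ref{schur}) applied to $\omega^0+t\omega^j$, it has no spatial derivatives of $z$ either. Its Jacobian in $z$ at the vacuum is the mass matrix of the components carrying a time index, which is invertible. Eliminating $z$ leaves $\pi\cdot\dot u-H$, with $N$ unconstrained canonical pairs. ${\cal QED}$.

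We now construct solutions of (\ref{rank}) which are not of Legendre type. Let $\Omega(B)$ be any $(d-2)$--form which is a polynomial in the $B_i$ under the wedge product, without constant term. Define a linear map on covectors by
\begin{equation}
e(B)\,k=k+*(k\wedge\Omega),
\end{equation}
and put $\ell^\mu=e(B)^{-1}dx^\mu$. We claim that {\it for every such $\Omega$ and every potential $W$, the parent Lagrangian}
\begin{equation}
L_P=\sum_i\langle\,\ell^\mu\wedge\partial_\mu A_i\wedge B_i\,\rangle-W(A,B)
\label{new}
\end{equation}
{\it is consistent.}

Fix $k$ and let $\ell=e(B)^{-1}k$, so that $k_\mu S^\mu=\sum_i\langle\ell\wedge A_i\wedge B_i\rangle$. Shift $B_i\to B_i'=B_i+\ell\wedge\sigma_i$ with arbitrary forms $\sigma_i$. The product $\ell\wedge\Omega$ does not change, so $e(B')\ell=k$ with the same $\ell$. The products $\ell\wedge B_i$ do not change either. Hence $k_\mu S^\mu$ is invariant for every $A$, and $M(k)$ annihilates all the directions $\ell\wedge\sigma_i$. These form a subspace of codimension $N$, which gives (\ref{rank}). ${\cal QED}$.

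When $W$ is the free mass term, the dual theory has the closed form
\begin{equation}
L_B=-\sum_i\Big(\frac1{2m_i}\,{\cal H}_i\cdot{\cal H}_i+\frac{m_i}2\,B_i\cdot B_i\Big),\qquad
{\cal H}_i=\partial_\mu(\ell^\mu\wedge B_i),
\label{newdual}
\end{equation}
in which a deformed field strength replaces $dB_i$. For a single pair we may take $\Omega=g\,B\wedge\dots\wedge B$ with $b$ factors, when $d=bq+2$ and either $b=1$ or $q$ is even. This includes a two--form in every even dimension $d\ge4$, dual to a $(d-3)$--form, and a four--form in $d=10$. Every other rank $1\le q\le d-3$ is reached with a second pair and $\Omega=gB_1\wedge B_2$.

For $b=1$ the field $A$ is a vector. Trade $B$ for the antisymmetric matrix $G$ defined by $\langle k\wedge A\wedge B\rangle=k_\mu G^{\mu\nu}A_\nu$. Then $e=1\pm gG$ and $S=(1\mp gG)^{-1}GA=(\Lambda-1)A/\lambda$. Here $\lambda=\pm2g$, and $\Lambda=(1\pm gG)(1\mp gG)^{-1}$ is a Lorentz matrix. After a redefinition of $G$, (\ref{new}) becomes
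\begin{equation}
L_P=\frac1\lambda\,(\Lambda-1)^{\mu\nu}\,\partial_\mu A_\nu-W(A,G),\qquad\Lambda=\exp(\lambda G).
\label{lorentz}
\end{equation}
It reduces to (\ref{leg}) as $\lambda\to0$.

Could (\ref{new}) be a $B\wedge F$ model in disguise? We show that it is not. {\it Let $d\ge4$ and let $\Omega=gB_1\wedge\dots\wedge B_b$ be nonzero, with factors of positive rank, equal or distinct. Then, whatever $W$ is, the tree amplitudes of (\ref{new}) differ from those of every theory of Legendre type.} In particular no local field redefinition, with or without derivatives, relates the two.

Consider an amplitude with $n$ legs at energy $E\gg m$ and generic fixed angles. The $AA$ and $BB$ propagators of (\ref{free}) are $O(1)$, and the $AB$ propagator is $O(1/E)$. External particles come in two kinds. Those of kind $A$ have $A\simeq k\wedge\chi$ and $B=O(1)$. Those of kind $B$ have $B\simeq k\wedge\xi$ and $A=O(1)$. The forms $\chi,\xi$ are arbitrary and transverse to $k$. The vertices of (\ref{leg}) carry no derivatives, so all its amplitudes are $O(E^n)$. We exhibit an amplitude of (\ref{new}) which grows faster.

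Let first $b\ge2$ and $n=b+2$. Only the contact vertex $\sum_i(dx^\mu\wedge\Omega)\cdot(\partial_\mu A_i\wedge B_i)$ can give a term of order $E^{n+1}$. Take particle $0$ of kind $A$ in the first pair, particles $1,2$ of kind $B$ in the first pair, and particles $3,\dots,b+1$ of kind $B$ in the pairs $2,\dots,b$.

The momenta span a space $P$ of dimension $b+1$, whose orthogonal complement has dimension $1+\sum_i(q_i-1)$. In that complement choose $\xi_1=\xi_2=\xi$ and $\xi_3,\dots,\xi_{b+1}$ to be products of mutually orthogonal unit covectors. Choose $\chi=\rho\wedge\xi_3\wedge\dots\wedge\xi_{b+1}$, where $\rho$ is the volume form of the $b-1$ directions of $P$ transverse to $k_0$. If particles $1$ and $2$ both sit in $\Omega$, then $q_1$ is even and the term contains $\xi\wedge\xi=0$. The other two terms give, up to a nonzero factor,
\begin{align*}
&(k_0\wedge k_2\wedge k_3\wedge\dots\wedge k_{b+1})\cdot(k_0\wedge\rho\wedge k_1)+(1\leftrightarrow2)\\
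&\qquad=-(k_1\wedge\dots\wedge k_{b+1})\cdot\big(k_0\wedge\rho\wedge(k_1-k_2)\big).
\end{align*}
This is nonzero whenever $k_0\cdot(k_1-k_2)\ne0$.

For $b=1$ take $n=4$, with $A\simeq k_j$ for particles $1,2$ and $G\simeq k_j\wedge\epsilon$ for particles $3,4$. Here $\epsilon$ is a unit vector orthogonal to all momenta. A term of order $E^6$ needs two vertices $\frac\lambda2(G^2)^{\mu\nu}\partial_\mu A_\nu$ of (\ref{lorentz}), each with one external particle of each kind, joined by a $G$ line.

Particles $1$ and $3$ produce a source $T_{13}\propto(k_1\cdot k_3)\,k_1\wedge\epsilon$ for $G$. Integrating out $G$ and $A$ in (\ref{free}) shows that, at leading order, two sources interact as $(K\wedge T_{13})\cdot(K\wedge T_{24})/K^2$, with $K=k_1+k_3$. Put $s,t,u=2k_1\cdot k_2,\ 2k_1\cdot k_3,\ 2k_1\cdot k_4$. The two channels then add up to a nonzero multiple of
\[
t(s^2-u^2)+u(s^2-t^2)=-s\,(s^2-tu)\ne0 .\qquad{\cal QED}.
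\]

We turn to the converse. {\it For one pair with $p=1$ and $d\ge4$, every consistent parent Lagrangian is brought to the form (\ref{lorentz}), with $\lambda=0$ allowed, by covariant redefinitions $A\to A'(A)$ and $B\to B'(B)$.} The proof takes four steps. We write $J^{\mu\nu}=\partial S^\mu/\partial A_\nu$, and $\delta$ for the exterior derivative in $B$ at fixed $A$.

i) By (\ref{rank}), the vectors $v$ with $k_\mu\,\delta J^{\mu\nu}v_\nu=0$ form a holomorphic line bundle over $\mathbb P^{d-1}$. (The use of such bundles to study matrices of constant rank is standard \cite{eh}.) In the vacuum $v=k$, so the bundle has degree $-1$. The degree cannot change continuously, and it determines the bundle. Hence $v=Rk$, with an invertible matrix $R(A,B)$ which is the only solution, up to scale, of a linear system. Normalized by $\det R=1$ and $R(0,0)=1$, it is real, analytic and covariant. With $Q=R^{-1}$ we obtain
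\begin{equation}
\delta J=\beta\,Q,\qquad\beta^T=-\beta .
\label{beta}
\end{equation}
In the vacuum $\beta=\delta G$, so the entries of $\beta$ above the diagonal are a basis of one--forms in $B$.

ii) Let $U=\delta Q\,Q^{-1}$. It is traceless, and
\begin{equation}
\delta\beta=\beta\wedge U,\qquad\delta U=U\wedge U .
\label{struct}
\end{equation}
Regard $U$ as a linear function $U(\beta)$ of an antisymmetric matrix. Since $\beta\wedge U$ is antisymmetric,
\[
(\beta_1k)\cdot U(\beta_2)k=(\beta_2k)\cdot U(\beta_1)k
\]
for all $\beta_1,\beta_2,k$. This quantity therefore depends only on $k$ and the vectors $y_j=\beta_jk$, which fill the hyperplane $k\cdot y=0$. It defines there a symmetric form $c_k(y_1,y_2)$, of degree zero in $k$.

For fixed $y$, the function $c_k(y,y)$ is holomorphic on the projective space $\{k:k\cdot y=0\}$, hence independent of $k$. The resulting function of $y\ne0$ is holomorphic and homogeneous of degree two, so it is a quadratic form $y\cdot cy$. It follows that $(U(\beta)-c\beta)k$ is parallel to $k$ for all $k$. Thus $U-c\beta$ is a multiple of the identity, and its trace vanishes. We conclude that $U=c\beta$, with $c$ symmetric.

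Now (\ref{struct}) gives $\delta c_{\nu\mu}\wedge\beta^{\mu\rho}=0$. By Cartan's lemma, for each $\rho\ne\mu$ the form $\delta c_{\nu\mu}$ is a combination of entries of $\beta$ carrying the index $\rho$. For $d\ge4$ there are at least three such $\rho$, and no entry carries three indices. So $\delta c=0$.

Then $\delta Q=c\,\delta J$, which gives $Q=c(A)J+h(A)$. By (\ref{beta}),
\[
\delta(J^TcJ+J^Th+h^TJ)=Q^T(\beta^T+\beta)Q=0,
\]
and $J$ vanishes at $B=0$. Therefore, for every $B$ and every direction $v$ in the space of $A$,
\begin{equation}
\partial_vS\cdot c\,\partial_vS+2\,(hv)\cdot\partial_vS=0 .
\label{null}
\end{equation}

iii) Covariance gives $c=c_1+c_2AA^T$ and $h=h_1+h_2AA^T$, where the coefficients are functions of $A^2$ and $h_1(0)=1$. The part of $S$ linear in $G$ is $\kappa\,GA+\tilde\kappa\,\tilde GA$. The term with the Hodge dual $\tilde G$ exists only for $d=4$, and $\kappa(0)=1$, $\tilde\kappa(0)=0$. At this order (\ref{null}) reads
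\[
(A\cdot v)\left[(2h_1\kappa'-h_2\kappa)\,v\cdot GA+(2h_1\tilde\kappa'-h_2\tilde\kappa)\,v\cdot\tilde GA\right]=0 .
\]
Both coefficients must vanish. The second equation gives $\tilde\kappa=0$. The first says that $\partial_v(\kappa A)=(\kappa/h_1)\,hv$. We take $\kappa A$ as the new field $A$ and multiply (\ref{null}) by $\kappa/h_1$. This leaves an equation of the same form, with $h=1$ and $S=GA+S_2+O(G^3)$, where $S_2$ is quadratic in $G$.

iv) At second order, (\ref{null}) says that $\gamma(u,v)=Gu\cdot c\,Gv$ is the symmetrized gradient of $-2S_2$. Any symmetrized gradient obeys
\begin{equation}
\partial_u^2\gamma(v,v)+\partial_v^2\gamma(u,u)-2\,\partial_u\partial_v\gamma(u,v)=0 .
\label{sv}
\end{equation}
Given $y$ orthogonal to $u$, we can choose $G$ and $v$ with $Gu=0$ and $Gv=y$. Then (\ref{sv}) becomes
\[
y^2\,\partial_u^2c_1+(A\cdot y)^2\,\partial_u^2c_2=0 .
\]
For generic $A$ and $u$ we may take $y$ non--null and also orthogonal to $A$. So $c_1$ is an affine function of $A$, and being Lorentz invariant it is a constant $\lambda$. The same equation now makes $c_2$ constant. For general $G$, (\ref{sv}) then reads $6c_2\,(u\cdot Gv)^2=0$, so $c_2=0$. We are left with
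\[
\lambda\,\partial_vS\cdot\partial_vS+2\,v\cdot\partial_vS=0 .
\]
For $\lambda\ne0$ this says that $A\mapsto A+\lambda S$ is an isometry of Minkowski space. For $\lambda=0$ it is Killing's equation for $S$. Since $S$ vanishes at $A=0$, in both cases $S=\lambda^{-1}(e^{\lambda G'}-1)A$, with an antisymmetric $G'(B)=G+O(G^2)$. Taking $G'$ as the new field gives (\ref{lorentz}). ${\cal QED}$.

For one pair with $p$ and $q$ both even, there is no $\Omega$ of degree $d-2$. There is no other possibility either: {\it if $p$ and $q$ are even, every consistent parent Lagrangian is brought to Legendre type, to all orders in the fields, by a covariant redefinition of $\psi=(A,B)$ without derivatives.}

Let now $\delta$ act on all of $\psi$, and write $\Theta(k)=k_\mu\Theta^\mu_i\delta\psi^i$. Suppose $\Theta=\Theta_0+\Theta_n+\dots$, where $\Theta_0$ is the free term and $\Theta_n$ has total degree $n\ge3$. The kernel $D_k$ of $\omega_0(k)=\delta\Theta_0(k)$ consists of the pairs $(k\wedge\sigma,k\wedge\sigma')$. The quotient of field space by $D_k$ is the fibre of ${\cal P}=\wedge^p{\cal Q}\oplus\wedge^q{\cal Q}$, where ${\cal Q}$ is the bundle of covectors modulo $k$ over $\mathbb P^{d-1}$.

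By (\ref{schur}), $\delta\Theta_n(k)$ vanishes on $D_k\times D_k$. On each coordinate patch of $\mathbb P^{d-1}$ there is thus a polynomial $f_k(\psi)$ of degree $n$, holomorphic and of degree one in $k$, such that $\Theta_n(k)-\delta f_k$ vanishes on $D_k$. On overlaps the $f_k$ differ by polynomials on ${\cal P}$. These differences define a Lorentz invariant class in $H^1({\rm Sym}^n{\cal P}^*\otimes{\cal O}(1))$.

The bundle ${\rm Sym}^n{\cal P}^*$ is a sum of Schur bundles $S_Y{\cal Q}^*$. Since $p$ and $q$ are even, each Young diagram $Y=(Y_1,\dots,Y_{d-1})$ has an even number of boxes. By Bott's theorem \cite{bott}, $H^1(S_Y{\cal Q}^*\otimes{\cal O}(1))$ vanishes unless $Y_1\ge3$ and $Y_2\le2$. In that case it is the irreducible $GL(d)$ module with rows $(Y_1-1,2,Y_2,\dots,Y_{d-1})$. An irreducible $GL(d)$ module contains an $SO(d)$ invariant only if its $d$ rows, empty ones included, all have the same parity \cite{gw}. Here they would all be even, although the number of boxes is odd. So the class vanishes, and $f_k$ can be chosen global, that is, linear in $k$.

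Then $\Theta_n(k)-\delta f_k=\iota_X\omega_0(k)$, where $X(\psi)$ is a global section of ${\cal P}$. The global sections of $\wedge^r{\cal Q}$ are the constant $r$--forms, so $X$ is a vector field on field space, independent of $k$. The equation is linear, so $f$ and $X$ may be taken real and covariant. The redefinition $\psi\to\psi-X$ removes $\Theta_n$ up to a total derivative and preserves the rank of $\omega(k)$. Induction on $n$ completes the proof. ${\cal QED}$.

In $3+1$ dimensions these results give the complete list of dualities of one massive form, up to the exchange of $A$ and $B$.
\begin{enumerate}
\item For a scalar and a three--form, $M(k)$ has a single row and (\ref{rank}) always holds. Defining a new $B$ by $\langle dx^\mu\wedge B\rangle=\partial S^\mu/\partial A$ brings every parent Lagrangian to Legendre type.

\item For a vector and a two--form with $\lambda=0$, one finds the Proca and Kalb--Ramond models of \cite{ss} and their nonlinear extensions.

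Generalized Proca theories can occur only in this family. In them the null vector of the Hessian points along $A_0$ in every frame, so $R=1$. By (\ref{beta}), $S$ then solves Killing's equation, and $L_A$ depends on $A$ and $dA$ only. Thus {\it a generalized Proca theory has a dual if and only if it is a function of $A$ and $dA$, up to a total derivative.} This excludes the vector Galileons, beginning with $A^2\,\partial\cdot A$.

\item For a vector and a two--form with $\lambda\ne0$, the simplest choice is
\[
W=\frac m2A^2+\frac m{2\lambda^2}\,{\rm tr}(\Lambda-1).
\]
Put $\phi_\nu=x_\nu-2\lambda A_\nu/m$. The equation of $\Lambda$ makes $\partial_\mu\phi_\rho\,\Lambda_\nu{}^\rho$ symmetric, and hence equal to the square root of $F_{\mu\nu}=\partial_\mu\phi_\rho\,\partial_\nu\phi^\rho$. This gives
\begin{equation}
L_A=-\frac m{2\lambda^2}\left({\rm tr}\sqrt F-4\right)-\frac m2A^2 ,
\end{equation}
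which is the minimal Proca--Nuevo model \cite{pn}. Writing such a square root by means of an auxiliary Lorentz matrix is a device from massive gravity \cite{lor}. Here the vector is auxiliary as well, with $A^\nu=-\partial_\mu\Lambda^{\mu\nu}/m\lambda$. Its elimination gives the dual theory
\begin{equation}
L_B=\frac1{2m\lambda^2}\left[\,\partial_\mu\Lambda^{\mu\nu}\,\partial^\rho\Lambda_{\rho\nu}-m^2\,{\rm tr}(\Lambda-1)\right].
\end{equation}
This is a self--interacting massive two--form with exactly three degrees of freedom. Its non--dynamical directions depend on the field, in contrast with the models of \cite{ht}. That Proca--Nuevo amplitudes differ from generalized Proca ones was shown in \cite{pn}, in agreement with our $b=1$ computation.
\end{enumerate}

To summarize, the Stueckelberg and $B\wedge F$ duality is one solution of the rank condition (\ref{rank}). The Lagrangians (\ref{new}) give further solutions, with different amplitudes, for all ranks $1\le q\le d-2$ in every $d\ge4$. For one pair we have found all solutions when $p=0$, when $p=1$ and $d\ge4$, and, as formal power series, when $p$ and $q$ are both even. For the remaining ranks, and for several pairs, we have not classified the solutions. The negative statements concern duals of the kind defined by steps i) and ii) at the start of this note. They do not exclude reformulations with additional fields or with higher derivatives.

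\end{document}
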